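# Inversion and smooth functional calculus for flag and multi-norm kernels on nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebra of flag singular integrals is inverse-closed on every homogeneous group and for every standard flag. This was known for the Heisenberg group and for flags formed by the factors of a direct product. We also obtain polynomial bounds for the inverse, a $C^\infty$ functional calculus, and the equality of all $L^p$ spectra, $1<p<\infty$. These results follow from one theorem about multiplier classes on an arbitrary simply connected nilpotent Lie group. It also covers the multi-norm kernels of Nagel, Ricci, Stein and Wainger.

## 1. Introduction

### 1.1. Known results

Flag kernels originate in work of Müller, Ricci and Stein [MRS] and of Nagel, Ricci and Stein [NRS]. On every homogeneous group they define an algebra of operators bounded on $L^p$, $1<p<\infty$. This is due to Nagel, Ricci, Stein and Wainger [NRSW1] and to Głowacki [G2]. The same holds for multi-norm kernels [NRSW2].

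Such an algebra is *inverse-closed* if it contains the inverse of each of its elements that is invertible on $L^2$. The best previous results known to me are the following.

* **One parameter.** Extending Christ and Geller [CG], Głowacki proved that the Calderón–Zygmund algebra of any homogeneous group is inverse-closed [G4], as is its local version [G3].
* **The Heisenberg group.** Kępa [K] proved that its flag algebra is inverse-closed. His proof uses the Schrödinger representations.
* **Direct products.** Stokolosa [S1, S2] proved inverse-closedness and tame estimates for product and flag kernels on a direct product of graded groups. There the blocks of the flag are the direct factors, so different blocks commute.

These results do not cover, for example, the natural flag of a stratified group of step at least three.

### 1.2. The main theorem

Let $G$ be $\mathbb R^N$ with a real polynomial group law
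$$(xy)_k=x_k+y_k+\sum_{\alpha,\beta\neq0}c^k_{\alpha\beta}\,x^\alpha y^\beta ,\tag{1}$$
where $\alpha$ and $\beta$ involve only indices less than $k$. Every connected, simply connected nilpotent Lie group has such coordinates. Lebesgue measure is a Haar measure.

We use the Euclidean Fourier transform $\widehat K(\xi)=\int e^{-i\xi\cdot x}K(x)\,dx$, and we write $\langle \xi\rangle=(1+|\xi|^2)^{1/2}$. For $K\in\mathcal S'$ put
$$\operatorname{Op}(\widehat K)f=K*f\qquad(f\in\mathcal S),$$
where $*$ is convolution on $G$. We call $\widehat K$ the symbol of this operator. Operators $f\mapsto f*K$ are covered by passing to the opposite group.

A continuous map $w=(w_1,\dots,w_N):\mathbb R^N\to[0,\infty)^N$ is **admissible** if the following hold for some $A\ge1$ and all $k$. Here $w^\alpha=\prod_l w_l^{\alpha_l}$.

* **(W1)** $|\xi_k|\le w_k(\xi)$.
* **(W2)** If $s\ge1$ and $|\eta_l|\le s\,w_l(\xi)$ for all $l$, then $w_k(\eta)\le As^Aw_k(\xi)$.
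* **(W3)** $w_k\le A\,w^{\alpha+\beta}$ whenever $c^k_{\alpha\beta}\ne0$.
* **(W4)** On $\Omega=\{w_1\cdots w_N>0\}$, the function $w_k$ is smooth and $|\partial^\alpha w_k|\le C_\alpha w_kw^{-\alpha}$ for all $\alpha$.

By (W1), $\Omega$ has full measure. Let $\mathcal A(w)$ be the set of operators $T=\operatorname{Op}(a)$ with $a\in C^\infty(\Omega)$ and
$$\|T\|_{(m)}=\|a\|_{(m)}:=\max_{|\alpha|\le m}\ \sup_\Omega\ w^\alpha|\partial^\alpha a|<\infty\qquad\text{for all }m .$$
Here $a$ is regarded as an element of $L^\infty(\mathbb R^N)$. The operator norm on $L^2(G)$ is written $\|T\|$.

**Theorem 1.** *Let $w$ be admissible. For every $m$ there are $m'$ and $C$ for which the following statements hold.*

**(a)** *$\mathcal A(w)$ is a unital $*$-algebra of operators bounded on $L^p(G)$, $1<p<\infty$, and*
$$\|T\|_{L^p\to L^p}\le C_p\|T\|_{(m')},\quad \|T^*\|_{(m)}\le C\|T\|_{(m')},\quad \|T_1T_2\|_{(m)}\le C\|T_1\|_{(m')}\|T_2\|_{(m')}.$$

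**(b)** *If $T\in\mathcal A(w)$ is self-adjoint, then $F(T)\in\mathcal A(w)$ for every function $F$ that is $C^\infty$ near the spectrum of $T$. Moreover,*
$$\|e^{itT}\|_{(m)}\le C\big(1+|t|\,\|T\|_{(m')}\big)^{m'}\qquad(t\in\mathbb R).$$

**(c)** *If $T\in\mathcal A(w)$ is invertible on $L^2(G)$, then $T^{-1}\in\mathcal A(w)$ and*
$$\|T^{-1}\|_{(m)}\le C\,\|T^{-1}\|^{m'+1}\,\|T\|_{(m')}^{m'} .$$
*If $T$ only has closed range in $L^2(G)$, the same holds for its Moore–Penrose inverse $T^\dagger$. In particular, the orthogonal projections onto the kernel and the range of $T$ then belong to $\mathcal A(w)$.*

**(d)** *If $T\in\mathcal A(w)$ is invertible on $L^p(G)$ for one $p\in(1,\infty)$, then it is invertible in $\mathcal A(w)$. The spectrum of $T$ on $L^p(G)$ does not depend on $p\in(1,\infty)$.*

### 1.3. The classes covered

In the first two examples $G$ is homogeneous, with automorphic dilations $x_k\mapsto s^{d_k}x_k$, where $0<d_1\le\dots\le d_N$ are real. Thus $d\cdot(\alpha+\beta)=d_k$ whenever $c^k_{\alpha\beta}\neq0$. A *standard flag* is a splitting of the coordinates into consecutive blocks $\xi_{(1)},\dots,\xi_{(n)}$. Let $\pi(k)$ be the number of the block containing $k$, and let $|\xi_{(j)}|$ be a homogeneous norm on the $j$th block.

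**Flag and product kernels.** Let $\preceq$ be a reflexive, transitive relation on $\{1,\dots,N\}$ such that $j\preceq k$ whenever $x_j$ or $y_j$ occurs in $(xy)_k$. Let $\rho_k\ge|\xi_k|^{1/d_k}$ be a smooth homogeneous norm in the variables $(\xi_l)_{l\succeq k}$, and put $w_k=\rho_k^{d_k}$.

We have $\rho_l\lesssim\rho_k$ for $k\preceq l$, which gives (W2) and (W3). A derivative $\partial_l$ annihilates $w_k$ unless $k\preceq l$. In that case it gains, by homogeneity, a factor $\rho_k^{-d_l}\lesssim w_l^{-1}$. So $w$ is admissible.

Now let $j\preceq k$ mean $\pi(j)\le\pi(k)$. The symbols are then the bounded functions, smooth for $\xi_{(n)}\ne0$, that satisfy
$$|\partial^\alpha a(\xi)|\le C_\alpha\prod_k\big(|\xi_{(\pi(k))}|+\dots+|\xi_{(n)}|\big)^{-d_k\alpha_k}.$$
By [NRS, Theorem 2.3.9], these are exactly the Fourier transforms of flag kernels. Other choices of $\preceq$ give the product and flag kernels on direct products considered in [S1].

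**Multi-norm kernels.** Let $\mathbf E=(e(i,j))$ be an $n\times n$ matrix with positive entries, with $e(j,j)=1$ and $e(i,j)\le e(i,l)e(l,j)$. Assume that its rows are nondecreasing, as they are for the doubly monotone matrices used on groups in [NRSW2]. Put
$$w_k=\rho_{\pi(k)}^{d_k},\qquad \rho_j(\xi)\approx1+\sum_i|\xi_{(i)}|^{1/e(i,j)} .$$
Here $\rho_j(\xi)$ is the value at $(1,\xi)$ of a smooth homogeneous norm on $\mathbb R^{1+N}$, scaled so that (W1) holds.

The inequalities on $\mathbf E$ give $\rho_l\lesssim\rho_j^{e(l,j)}$, and hence (W2). They also give (W4), since $\partial_k$ applied to $\rho_j$ gains a factor $\rho_j^{-d_ke(\pi(k),j)}\lesssim w_k^{-1}$. Monotonicity of the rows gives $\rho_{j+1}\lesssim\rho_j$, and hence (W3). By the Fourier characterization in [NRSW2], the kernels of $\mathcal A(w)$ form the class $\mathcal P_0(\mathbf E)$.

**Groups without dilations.** For every law (1), the weights $w_k=\langle\xi\rangle$ are admissible. So are the weights $w_k=\langle(\xi_k,\dots,\xi_N)\rangle$.

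**Corollary 2.** *Let $K$ be a flag kernel for any standard flag on any homogeneous group $G$. If convolution with $K$ is invertible on $L^p(G)$ for some $1<p<\infty$, then its inverse is convolution with a flag kernel for the same flag. The same holds for the classes $\mathcal P_0(\mathbf E)$ above.*

For flag, product and multi-norm kernels, part (a) of Theorem 1 is known. We prove it because we need its generality and its uniform constants. The new results are (b)–(d) and Corollary 2, apart from the cases of inversion listed in §1.1.

### 1.4. Method

We construct a Littlewood–Paley decomposition from ordered products of functions of noncommuting invariant vector fields. It satisfies an exact Parseval identity. Commutators with the $k$th vector field are controlled by frequencies of index greater than $k$. We can therefore prove that $e^{itT}$ is almost diagonal one coordinate at a time, starting from the centre.

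Several ideas come from earlier work. The inductive treatment of composition follows Melin [M] and Głowacki [G1]. Recovering a symbol from operator bounds goes back to Beals [B]; see also [BC, G3]. Iterated square functions along subgroups appear in [NRSW1]. Deducing a functional calculus from the growth of $e^{itT}$ is Dixmier's method [D].

## 2. Weights and composition

**Standing assumptions.** In §§2–5 we assume (W1)–(W3), and also that $w_k(0)>0$ for all $k$. The last assumption is removed in §6.

Constants may depend on the group law, on $A$, and on parameters such as orders of differentiation and rates of decay. They depend on $w$ in no other way. In particular, they do not depend on $w(0)$. All statements about membership in a class are quantitative: each seminorm in the conclusion is bounded in terms of finitely many seminorms in the hypothesis.

### 2.1. Triangular weights

By (W1) and (W2),
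$$|\eta_l|\le|\xi_l|\ \text{ for all } l\quad\Longrightarrow\quad w_k(\eta)\le Aw_k(\xi).\tag{2}$$
Let $\xi_{>k}$ and $\xi_{\ge k}$ denote $\xi$ with the remaining coordinates replaced by zero. Define
$$v_k(\xi)=w_k(\xi_{>k}),\qquad u_k(\xi)=|\xi_k|+v_k(\xi).$$

**Lemma 3.**

1. *$u_k(\xi)\lesssim w_k(\xi_{\ge k})\lesssim w_k(\xi)$.*
2. *If $s\ge1$ and $|\eta_l|\le s\,u_l(\xi)$ for all $l>k$, then $v_k(\eta)\lesssim s^Av_k(\xi)$. If the hypothesis also holds for $l=k$, then $u_k(\eta)\lesssim s^Au_k(\xi)$.*
3. *If $\gamma$ involves only indices less than $k$ and $w_k\lesssim w^\gamma$, then $u_k\lesssim v^\gamma\le u^\gamma$.*

*Proof.* Part 1 follows from (W1) and (2). For part 2, note that $u_l(\xi)\lesssim w_l(\xi_{>k})$ for $l>k$, and apply (W2) to $\eta_{>k}$ and $\xi_{>k}$. For part 3, use (2) to get
$$u_k(\xi)\lesssim w_k(\xi_{\ge k})\lesssim w(\xi_{\ge k})^\gamma\lesssim v(\xi)^\gamma.\qquad\square$$

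For $1\le k\le N+1$ put
$$\Theta_k(\xi,\eta)=\prod_{l\ge k}\max\Big(\frac{u_l(\xi)}{u_l(\eta)},\frac{u_l(\eta)}{u_l(\xi)}\Big).$$
A positive function $M$ is an **order function of level $k$** if, for some $B\geq1$,
$$M(\xi)\le B\,\Theta_k(\xi,\eta)^BM(\eta)\qquad\text{for all }\xi,\eta.$$
Constants may depend on $B$. If no level is specified we mean level 1, which includes all other levels. Products and real powers preserve the level.

By Lemma 3 and (W2), $u_k$ and $w_k$ are order functions, and **$v_k$ has level $k+1$**. Each $u_l$ is bounded below and grows at most polynomially, so every order function grows at most polynomially.

Let $S(M)$ be the space of $a\in C^\infty(\mathbb R^N)$ such that $|\partial^\alpha a|\le C_\alpha Mu^{-\alpha}$ for all $\alpha$. Since $u_l\lesssim w_l$, the norms $\|a\|_{(m)}$ control the seminorms of $\partial^\alpha a$ in $S(w^{-\alpha})$.

### 2.2. Adapted maps

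A real polynomial in $x$, or in $(x,y)$, has *type $k$* if each of its monomials $x^\alpha y^\beta$ is nonconstant, involves only indices less than $k$, and satisfies $w_k\lesssim w^{\alpha+\beta}$. A map $\Phi(x)$ with values in $\mathbb R^N$ is **adapted** if $\Phi_k-x_k$ has type $k$ for every $k$. A map $\Phi(x,y)$ is adapted if $\Phi_k-x_k-y_k$ has type $k$ for every $k$.

The group law is adapted by (W3). Type $k$ is preserved if each variable of index $j$ is replaced by a linear combination of $x_j$, $y_j$ and a polynomial of type $j$. Induction on $k$ now gives the following facts, in which $e_1,\dots,e_N$ is the standard basis.

* An adapted map $\Phi(x)$ has an adapted inverse.
* The map $x\mapsto-x^{-1}$ is adapted. To see this, solve $xx^{-1}=0$ in (1).
* The exponential map is adapted. Indeed, $g(s)=\exp(sx)$ solves $g_k'=x_k+\sum_{\alpha,j}c^k_{\alpha e_j}g^\alpha x_j$ with $g(0)=0$.
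* Consequently $\Psi(x)=\exp(x_1e_1)\cdots\exp(x_Ne_N)$ is adapted.

### 2.3. The composition estimate

Call a complex measure *rapid* if all its absolute moments are finite. Let $\mathcal E$ be the space of Fourier transforms of rapid measures on $G$. It contains $\mathbb C+\mathcal S$. For $a\in\mathcal E$, the operator $\operatorname{Op}(a)$ is bounded on every $L^p$ and preserves $\mathcal S$. For $a,b\in\mathcal E$, define $a\#b\in\mathcal E$ and $a^*\in\mathcal E$ by
$$\operatorname{Op}(a\#b)=\operatorname{Op}(a)\operatorname{Op}(b),\qquad \operatorname{Op}(a^*)=\operatorname{Op}(a)^*.$$

**Lemma 4.** *Let $\lambda$ be a rapid measure on $\mathbb R^n$, let $P$ be a real polynomial, and let $s\ge0$. Then*
$$\Big|\int e^{iP}d\lambda\Big|\le C\max_{|\gamma|\le m}\sup_z\ \langle z\rangle^{-s}|\partial^\gamma\widehat\lambda(z)|,$$
*where $C$ and $m$ depend only on $n$, $s$, and bounds for the degree and the coefficients of $P$.*

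*Proof.* Choose integers $\ell$ and $m$ with $2\ell>s+n$ and $m>2\ell\deg P+n$. Let $\kappa$ be the maximum on the right. Define $g$ by $\widehat g=\langle z\rangle^{-2\ell}\widehat\lambda$. This is the convolution of $\lambda$ with a Bessel kernel, so it is rapid, and
$$\int e^{iP}d\lambda=\int g\,(1-\nabla^2)^\ell e^{iP}\,dx .$$
For $|\gamma|\le m$ we have $|x^\gamma g|\lesssim\|\partial^\gamma\widehat g\|_{L^1}\lesssim\kappa$. Also $|(1-\nabla^2)^\ell e^{iP}|\lesssim\langle x\rangle^{2\ell\deg P}$. The estimate follows. $\square$

**Proposition 5.** *Let $a=\widehat K$ and $b=\widehat L$ belong to $\mathcal E$, and let $\Phi(x,y)$ be adapted. Put*
$$c(\xi)=\iint e^{-i\xi\cdot\Phi(x,y)}\,dK(x)\,dL(y).$$
*If $M_1,M_2$ are order functions, $a\in S(M_1)$ and $b\in S(M_2)$, then $c\in S(M_1M_2)$. Also, for each $m$ there is $m'$ such that $\|c\|_{(m)}\lesssim\|a\|_{(m')}\|b\|_{(m')}$.*

*The corresponding statements with one factor hold for an adapted map $\Phi(x)$ and $c(\xi)=\int e^{-i\xi\cdot\Phi(x)}dK(x)$.*

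*Proof.* We treat two factors. For one factor, omit $y$, $\zeta$, $b$ and $M_2$ throughout.

We first show that $|c|\lesssim M_1M_2$. Fix $\xi$. For $0\le k\le N$ and $\eta,\zeta\in\mathbb R^k$, put
$$F_k(\eta,\zeta)=\iint\exp\Big(-i\sum_{j\le k}(\eta_jx_j+\zeta_jy_j)-i\sum_{j>k}\xi_j\Phi_j(x,y)\Big)dK(x)\,dL(y).$$
Then $F_N=a\otimes b$ and $F_0=c(\xi)$. We prove by descending induction on $k$ that
$$|\partial_\eta^\alpha\partial_\zeta^\beta F_k(\eta,\zeta)|\lesssim(M_1u^{-\alpha})(\eta,\xi_{k+1},\dots,\xi_N)\,(M_2u^{-\beta})(\zeta,\xi_{k+1},\dots,\xi_N).\tag{3}$$
For $k=N$ this is the hypothesis. Assume (3) for $k$, and let $H$ be the restriction of $F_k$ to $\eta_k=\zeta_k=\xi_k$. It is the Fourier transform of a rapid measure on $\mathbb R^{2k-2}$. Put $q_k=\Phi_k-x_k-y_k$. Multiplying that measure by $e^{-i\xi_kq_k}$ gives the measure whose Fourier transform is $F_{k-1}$.

Put $\rho_j=w_j(\xi_{\ge k})$ for $j<k$. Products and quotients of vectors are taken coordinatewise. The polynomial
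$$P(x,y)=-\xi_k\,q_k(x/\rho,y/\rho)$$
has bounded coefficients, because $|\xi_k|\le w_k(\xi_{\ge k})$ and $q_k$ has type $k$.

For $\eta\in\mathbb R^{k-1}$ write $\tilde\eta=(\eta,\xi_k,\dots,\xi_N)$. By (2),
$$\rho_j\lesssim u_j(\tilde\eta)\qquad\text{for all }j<k\text{ and all }\eta.\tag{4}$$
If $\eta'=\eta+\rho z$, then $|\tilde\eta'_l|\lesssim\langle z\rangle u_l(\tilde\eta)$ for all $l$, and the same holds with $\eta$ and $\eta'$ exchanged. Lemma 3(2) gives
$$\Theta_1(\tilde\eta,\tilde\eta')\lesssim\langle z\rangle^{NA}.\tag{5}$$

Fix $\eta,\zeta,\alpha,\beta$. The function
$$h(z,z')=(\partial_\eta^\alpha\partial_\zeta^\beta H)(\eta+\rho z,\zeta+\rho z')$$
is the Fourier transform of a rapid measure $\lambda$, and $\partial_\eta^\alpha\partial_\zeta^\beta F_{k-1}(\eta,\zeta)=\int e^{iP}d\lambda$. By (3), (4) and (5),
$$|\partial^\gamma h(z,z')|\le C_\gamma\langle(z,z')\rangle^{s}\,(M_1u^{-\alpha})(\tilde\eta)\,(M_2u^{-\beta})(\tilde\zeta).$$
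The exponent $s$ does not depend on $\gamma$, since (4) absorbs all the factors produced by $\partial^\gamma$. Lemma 4 now gives (3) for $k-1$. Hence $|c|\lesssim M_1M_2$.

For derivatives, expand
$$\Phi(x,y)^\gamma=\sum C^\gamma_{\alpha\beta}x^\alpha y^\beta.\tag{6}$$
Each nonzero term satisfies $w^\gamma\lesssim w^{\alpha+\beta}$ and, by Lemma 3(3), $u^\gamma\lesssim u^{\alpha+\beta}$. Thus $\partial^\gamma c$ is a linear combination of integrals like $c$, formed from $\partial^\alpha a$ and $\partial^\beta b$. Apply the bound just proved with the order functions $M_1u^{-\alpha}$ and $M_2u^{-\beta}$ to get the first assertion. Apply it with $w^{-\alpha}$ and $w^{-\beta}$ to get the second. $\square$

The proposition applies to $a\#b$, with $\Phi(x,y)=xy$. It also applies to $a^*$, which equals $\bar c$ for $\Phi(x)=-x^{-1}$. For the group law, (6) gives the Leibniz rule
$$(i\partial)^\gamma(a\#b)=\sum C^\gamma_{\alpha\beta}\,(i\partial)^\alpha a\ \#\ (i\partial)^\beta b.\tag{7}$$

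### 2.4. The a priori estimates

The goal of §§3–5 is the following.

**Proposition 6.** *For each $m$ there is $m'$ with the following property. If $a\in\mathcal S$, $T=\operatorname{Op}(a)$ and $1<p<\infty$, then $\|T\|_{L^p\to L^p}\lesssim\|a\|_{(m')}$. If $T$ is self-adjoint, then $e^{iT}$ has a symbol in $1+\mathcal S$, and*
$$\|e^{iT}\|_{(m)}\lesssim(1+\|a\|_{(m')})^{m'}.$$

The maps $\Psi^{\pm1}$ preserve Lebesgue measure and $\mathcal S$. By Proposition 5, applied to these two maps, it suffices to prove Proposition 6 for the law $\Psi^{-1}(\Psi(x)\Psi(y))$. This law is adapted and has identity $0$, so it has the form (1) and satisfies (W3) with a larger $A$. In §§3–5 we may therefore assume that
$$s\mapsto se_k\ \text{ is a one-parameter subgroup for each }k,\qquad x=(x_1e_1)\cdots(x_Ne_N).\tag{8}$$

## 3. A Littlewood–Paley decomposition

### 3.1. Vector fields

Let $D_k$ be the self-adjoint operator on $L^2(G)$ defined by $e^{-isD_k}f(x)=f((se_k)^{-1}x)$. By (8), for $\varphi_k,\dots,\varphi_N\in\mathcal S(\mathbb R)$,
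$$\varphi_k(D_k)\cdots\varphi_N(D_N)=\operatorname{Op}\big(\varphi_k(\xi_k)\cdots\varphi_N(\xi_N)\big).\tag{9}$$

Let $a\in\mathcal E$. Differentiate the symbols of $\operatorname{Op}(a)e^{-isD_k}$ and $e^{-isD_k}\operatorname{Op}(a)$ at $s=0$, using (1). This shows that, on $\mathcal S$,
$$\operatorname{Op}(a)D_k=\operatorname{Op}(\tau_ka),\qquad[D_k,\operatorname{Op}(a)]=\operatorname{Op}(\delta_ka),$$
where
$$\tau_ka=\xi_ka+\sum_{l>k,\ \beta}c^l_{\beta e_k}\,\xi_l(i\partial)^\beta a,\qquad \delta_ka=\sum_{l>k,\ \beta}(c^l_{e_k\beta}-c^l_{\beta e_k})\,\xi_l(i\partial)^\beta a.\tag{10}$$
In each nonzero term of these sums, $u_l\lesssim v_ku^\beta$ by Lemma 3(3). Since $\xi_l\in S(u_l)$, we obtain
$$\tau_k:S(M)\to S(u_kM),\qquad\delta_k:S(M)\to S(v_kM).\tag{11}$$

### 3.2. The decomposition

Choose real smooth functions $\theta$ and $\psi$, supported in $\{|s|\le2\}$ and $\{1/2\le|s|\le2\}$ respectively, such that $\theta(s)^2+\sum_{j\ge1}\psi(2^{-j}s)^2=1$. For integers $j\ge\sigma$ put
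$$\varphi_{j,\sigma}(s)=\begin{cases}\theta(2^{-j}s),&j=\sigma,\\ \psi(2^{-j}s),&j>\sigma.\end{cases}$$
Then $\sum_{j\ge\sigma}\varphi_{j,\sigma}^2=1$.

We define sets $\Lambda_k$ of integer sequences $\nu=(\nu_k,\dots,\nu_N)$ by descending induction on $k$. Write
$$2^\nu=(0,\dots,0,2^{\nu_k},\dots,2^{\nu_N})\in\mathbb R^N,\qquad|\nu-\mu|=\sum_l|\nu_l-\mu_l|.$$
Start with $\Lambda_{N+1}=\{\emptyset\}$, $2^\emptyset=0$, $\phi_\emptyset=1$ and $P_\emptyset=I$. For $\nu'\in\Lambda_{k+1}$ let
$$\sigma(\nu')=\lfloor\log_2v_k(2^{\nu'})\rfloor .$$
Let $\Lambda_k$ consist of all $\nu=(j,\nu')$ with $\nu'\in\Lambda_{k+1}$ and $j\ge\sigma(\nu')$. For such $\nu$ put
$$\phi_\nu(\xi)=\varphi_{j,\sigma(\nu')}(\xi_k)\,\phi_{\nu'}(\xi),\qquad P_\nu=\varphi_{j,\sigma(\nu')}(D_k)\,P_{\nu'} .$$
By (9), $P_\nu=\operatorname{Op}(\phi_\nu)$. By the spectral theorem, $\sum_j\|P_{(j,\nu')}f\|_{L^2}^2=\|P_{\nu'}f\|_{L^2}^2$. Hence, for every $k$,
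$$\sum_{\nu\in\Lambda_k}P_\nu^*P_\nu=I\qquad\text{strongly on }L^2.\tag{12}$$

All estimates below are uniform in the indices $\nu$ and $\mu$. For $\nu\in\Lambda_k$ we have
$$u_l(\xi)\approx2^{\nu_l}\qquad\text{for } l\ge k\text{ and }\xi\in\operatorname{supp}\phi_\nu\cup\{2^\nu\}.\tag{13}$$
Indeed, suppose this holds for $\nu'$. Since $u_l$ depends only on $\xi_{\ge l}$, it then holds for $\nu$ and $l>k$. Lemma 3(2) gives $v_k(\xi)\approx v_k(2^{\nu'})\approx2^{\sigma(\nu')}$. It follows that $|\xi_k|+v_k(\xi)\approx2^{\nu_k}$.

For $\nu\in\Lambda_k$ define the order function of level $k$
$$\Delta_\nu=\prod_{l\ge k}\max\big(2^{-\nu_l}u_l,\ 2^{\nu_l}/u_l\big).$$
By (13), $\phi_\nu\in S(\Delta_\nu^{-R})$ for every $R$. Also,
$$\Delta_\nu\Delta_\mu\ge2^{|\nu-\mu|},\qquad\sum_{\nu\in\Lambda_k}\Delta_\nu^{-1}\lesssim1.\tag{14}$$
If $M$ has level $k$, write $M(\nu)=M(2^\nu)$. Then (13) gives
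$$\Delta_\nu^{-B}\lesssim M/M(\nu)\lesssim\Delta_\nu^B,\qquad M(\nu)\lesssim2^{B|\nu-\mu|}M(\mu).\tag{15}$$

### 3.3. Almost diagonal operators

Let $M$ have level $k$. A bounded operator $X$ belongs to $\mathcal B_k(M)$ if, for every $R\geq0$,
$$\|P_\nu XP_\mu^*\|\le C_R\,M(\mu)\,2^{-R|\nu-\mu|}\qquad(\nu,\mu\in\Lambda_k).$$
The best constants $C_R$ are its seminorms. Inserting (12) between two operators and using (15), we get
$$\mathcal B_k(M_1)\,\mathcal B_k(M_2)\subset\mathcal B_k(M_1M_2).\tag{16}$$
By (12) and Schur's test,
$$\|X\|\lesssim\sup M\qquad\text{for }X\in\mathcal B_k(M).\tag{17}$$

For $\mu\in\Lambda_1$, a **$\mu$-bump** is a function $g$ that belongs to $S(\Delta_\mu^{-R})$ for every $R$, with uniform bounds. Put $r=2^\mu$. Since $|\xi_l|/r_l\le\Delta_\mu$ and $r_l/u_l\le\Delta_\mu$, the functions $\xi\mapsto g(r\xi)$ are bounded in $\mathcal S$. Therefore the kernel $\check g$ satisfies
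$$|\check g(x)|\lesssim\prod_l\frac{r_l}{(1+r_l|x_l|)^2},\qquad\|\check g\|_{L^2}\lesssim(r_1\cdots r_N)^{1/2}.\tag{18}$$

**Proposition 7.** *Let $a\in\mathcal E$.*

1. *If $a\in S(1)$ and $1<p<\infty$, then $\|\operatorname{Op}(a)\|_{L^p\to L^p}$ is at most $C_p$ times a seminorm of $a$ in $S(1)$ that does not depend on $p$.*
2. *If $M$ has level $k$ and $a\in S(M)$, then $\operatorname{Op}(a)\in\mathcal B_k(M)$.*

*Proof.* Let $M$ have level $k$, let $a\in S(M)$, and let $\nu,\mu\in\Lambda_k$. Proposition 5, (14) and (15) show that, for all $R,R'\geq0$,
$$\phi_\nu\#a\#\phi_\mu^*\in S\big(\Delta_\nu^{-R}M\Delta_\mu^{-R-R'-B}\big)\subset S\big(M(\mu)\,2^{-R|\nu-\mu|}\Delta_\mu^{-R'}\big).\tag{19}$$
So part 2 follows from part 1 with $p=2$.

For part 1, let
$$\mathfrak M_lf(x)=\sup_{h>0}\frac1{2h}\int_{-h}^h|f((se_l)x)|\,ds .$$
By (1), the map $(s,x')\mapsto(se_l)x'$, where $x'_l=0$, is a measure-preserving diffeomorphism onto $G$. In these coordinates $D_l=-i\partial_s$, and $\mathfrak M_l$ is the Hardy–Littlewood maximal operator in $s$. Write $\|(f_i)\|_{L^p(\ell^2)}=\|(\sum_i|f_i|^2)^{1/2}\|_{L^p}$. The classical Fefferman–Stein and vector-valued Littlewood–Paley inequalities on $\mathbb R$ (see [Gr]) give
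$$\|(\mathfrak M_lf_i)_i\|_{L^p(\ell^2)}+\|(\psi(2^{-j}D_l)f_i)_{i,\,j\in\mathbb Z}\|_{L^p(\ell^2)}\lesssim\|(f_i)_i\|_{L^p(\ell^2)}.\tag{20}$$
Moreover, $|\theta(2^{-\sigma}D_l)f|\lesssim\mathfrak M_lf$ uniformly in $\sigma$. Applying (20) successively for $l=N,\dots,1$, we obtain
$$\|(P_\nu f)_{\nu\in\Lambda_1}\|_{L^p(\ell^2)}\lesssim\|f\|_{L^p}.\tag{21}$$

Let $T=\operatorname{Op}(a)$ with $a\in S(1)$, and let $\nu,\mu\in\Lambda_1$. By (19), the symbol of $P_\nu TP_\mu^*$ is $2^{-|\nu-\mu|}$ times a $\mu$-bump. By (18) and (8),
$$|P_\nu TP_\mu^*f|\lesssim2^{-|\nu-\mu|}\,\mathfrak M_1\cdots\mathfrak M_Nf .$$
Thus, for $f,g\in\mathcal S$, (12) gives
$$|\langle Tf,g\rangle|\lesssim\int\sum_{\nu,\mu}2^{-|\nu-\mu|}\,(\mathfrak M_1\cdots\mathfrak M_NP_\mu f)\,|P_\nu g|\lesssim\|f\|_{L^p}\|g\|_{L^{p'}} .$$
The last step uses Schur's test, Hölder's inequality, (20) and (21). $\square$

This proves the first assertion of Proposition 6.

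## 4. From operator bounds to symbol bounds

**Proposition 8.** *Let $b\in\mathbb C+\mathcal S$ and let $M$ be an order function. Suppose that*
$$\operatorname{Op}(\partial^\alpha b)\in\mathcal B_1(Mu^{-\alpha})\qquad\text{for every }\alpha .$$
*Then $|b|\lesssim M$. The implied constant is at most a fixed multiple of the sum of finitely many of the seminorms in the hypothesis.*

*Proof.* Fix $\mu\in\Lambda_1$, and put $r=2^\mu$ and $J=r_1\cdots r_N$.

*Step 1: an $L^2$ bound.* Let $g$ be a $\mu$-bump and let $\kappa\in\Lambda_1$. By Proposition 5 and (14), $2^{R|\kappa-\mu|}\phi_\kappa\#g$ is a $\mu$-bump for every $R$. Hence $\|P_\kappa\check g\|_{L^2}\lesssim2^{-R|\kappa-\mu|}J^{1/2}$ by (18). For $X\in\mathcal B_1(M')$, (12) and (15) then give
$$\|X\check g\|_{L^2}\le\sum_{\nu,\kappa}\|P_\nu XP_\kappa^*\|\,\|P_\kappa\check g\|_{L^2}\lesssim M'(\mu)J^{1/2}.$$

A *$\mu$-sum* is a function
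$$h=\sum_\alpha(r^\alpha\partial^\alpha b)\#g_\alpha ,$$
where the $g_\alpha$ are $\mu$-bumps and $\alpha$ runs over a finite set independent of $\mu$. By the last estimate, (13) and Plancherel's theorem, every $\mu$-sum satisfies
$$\|h\|_{L^2}\lesssim M(\mu)J^{1/2}.\tag{22}$$

*Step 2: stability of $\mu$-sums.* By (13) and Lemma 3(3),
$$r_l\lesssim r^{\alpha+\beta}\qquad\text{whenever }c^l_{\alpha\beta}\ne0.\tag{23}$$
The operators $r_j\partial_j$ preserve $\mu$-bumps. By (7) and (23), they preserve $\mu$-sums.

The operators $r_j^{-1}\tau_j$ preserve $\mu$-bumps by (11). They also preserve $\mu$-sums, because $\tau_j(b'\#g)=b'\#\tau_jg$.

Finally, (10) gives
$$\frac{\xi_j}{r_j}\,h=r_j^{-1}\tau_jh-\sum_{l>j,\ \beta}c^l_{\beta e_j}\,\frac{r_l}{r_jr^\beta}\ \frac{\xi_l}{r_l}\ r^\beta(i\partial)^\beta h .$$
By (23) and descending induction on $j$, multiplication by $\xi_j/r_j$ preserves $\mu$-sums.

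*Step 3: summation.* The function $b_\mu=b\#\phi_\mu^*$ is a $\mu$-sum. By Step 2, (22) applies to $(\xi/r)^\gamma r^\alpha\partial^\alpha b_\mu$ for all $\alpha$ and $\gamma$. Rescaling and the Sobolev inequality give
$$|\partial^\alpha b_\mu(\xi)|\lesssim M(\mu)\,r^{-\alpha}\langle\xi/r\rangle^{-R}\qquad\text{for all }\alpha,R.$$
By Lemma 3(2) and (13), $u_l(\xi)\lesssim\langle\xi/r\rangle^Ar_l$. Hence $b_\mu/M(\mu)\in S(1)$, uniformly in $\mu$. Proposition 5 and (15) yield
$$|b_\mu\#\phi_\mu|\lesssim M(\mu)\Delta_\mu^{-B-1}\lesssim M\Delta_\mu^{-1}.$$
By (14), the series $\sum_\mu b_\mu\#\phi_\mu$ converges absolutely, with partial sums $O(M)$. Since $M$ has polynomial growth, it also converges in $\mathcal S'$. By (12), the corresponding series of operators $\sum_\mu\operatorname{Op}(b)P_\mu^*P_\mu$ converges strongly to $\operatorname{Op}(b)$. So the series of symbols has sum $b$, and $|b|\lesssim M$.

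Each estimate above is linear in $b$, and only finitely many of them are needed. $\square$

## 5. The unitary group

We now finish the proof of Proposition 6. Let $a=\widehat K\in\mathcal S$, assume that $T=\operatorname{Op}(a)$ is self-adjoint, and put $U_t=e^{itT}$.

We first check that $U_t$ has a symbol $E_t\in1+\mathcal S$. Induction on the coordinate in (1), using $\beta\ne0$, gives
$$1+|x^{(1)}\cdots x^{(n)}|\le C\Big(1+\sum_i|x^{(i)}|\Big)^{d}\le C\prod_i(1+|x^{(i)}|)^{d},$$
with $C$ and $d$ independent of $n$. For a left-invariant differential operator $Y$ we have $Y(K^{*n})=K^{*(n-1)}*YK$. Hence $\|\langle x\rangle^sY(K^{*n})\|_{L^1}\le C_{s,Y,K}^{\,n}$. These seminorms define the topology of $\mathcal S$. The exponential series therefore shows that $t\mapsto E_t-1$ is a smooth curve in $\mathcal S$, with
$$E_t'=i\,a\#E_t,\qquad E_0=1.\tag{24}$$
This is used only to justify the computations below.

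We say that a family $X_t$ lies in $\mathcal B_k(M)$ **polynomially** if, for each seminorm of $\mathcal B_k(M)$, there are $C$ and $m$ such that this seminorm of $X_t$ is at most $C(1+|t|)^m$ whenever $\|a\|_{(m)}\le1$. By (16), this property passes to products and to integrals $\int_0^tX_{t-s}X'_s\,ds$, with the order functions multiplied.

**Proposition 9.** *For $1\le k\le N+1$, the family $U_t$ lies in $\mathcal B_k(1)$ polynomially.*

*Proof.* For $k=N+1$ this follows from $\|U_t\|=1$. Assume the statement for $k+1$. Write $\operatorname{ad}X=[D_k,X]$. All operators to which we apply $\operatorname{ad}$ preserve $\mathcal S$, and commutators are computed on $\mathcal S$.

*Step 1: commutators with $U_t$.* Since $v_k$ has level $k+1$, (11) and Proposition 7 give
$$\operatorname{ad}^jT=\operatorname{Op}(\delta_k^ja)\in\mathcal B_{k+1}(v_k^j).$$
Apply the derivation $\delta_k$ to (24) $q$ times, where $q\ge1$. Duhamel's formula gives
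$$\operatorname{ad}^qU_t=i\sum_{j=1}^q\binom qj\int_0^tU_{t-s}\,(\operatorname{ad}^jT)\,(\operatorname{ad}^{q-j}U_s)\,ds .$$
By induction on $q$,
$$\operatorname{ad}^qU_t\in\mathcal B_{k+1}(v_k^q)\quad\text{polynomially}.\tag{25}$$

In the rest of the proof, $\lesssim$ allows a factor $(1+|t|)^m$, in the sense just defined.

*Step 2: commutators with a block.* Fix $\nu',\mu'\in\Lambda_{k+1}$ and put $Z=P_{\nu'}U_tP_{\mu'}^*$. By (10), $\delta_k^j\phi_{\nu'}$ is a Schwartz function of $\xi_{k+1},\dots,\xi_N$ alone, so it belongs to $\mathcal E$. By (11) and Proposition 7,
$$\operatorname{ad}^jP_{\nu'}\in\mathcal B_{k+1}(v_k^j\Delta_{\nu'}^{-R'})\qquad\text{for all }R'.$$
The analogous statement holds for $\operatorname{ad}^j(P_{\mu'}^*)=(-1)^j(\operatorname{ad}^jP_{\mu'})^*$. The product rule, (16) and (25) show that
$$\operatorname{ad}^qZ\in\mathcal B_{k+1}\big(v_k^q\,\Delta_{\nu'}^{-R'}\Delta_{\mu'}^{-R'}\big)\quad\text{polynomially}.$$
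Take $R'$ large and use (17), (14) and (15). For all $q$ and $R$ we get
$$\|\operatorname{ad}^qZ\|\lesssim2^{q\sigma(\mu')}\,2^{-R|\nu'-\mu'|}.\tag{26}$$

*Step 3: decay in the $k$th index.* Let $\nu=(j,\nu')$ and $\mu=(h,\mu')$ belong to $\Lambda_k$. Then
$$P_\nu U_tP_\mu^*=\varphi_{j,\sigma(\nu')}(D_k)\,Z\,\varphi_{h,\sigma(\mu')}(D_k).$$
Taking adjoints and replacing $t$ by $-t$ if necessary, we may assume $j\ge h$.

Suppose first that $j=\sigma(\nu')$. By (15), applied to $v_k$,
$$0\le j-h\le\sigma(\nu')-\sigma(\mu')\le C(1+|\nu'-\mu'|).$$
The required decay then follows from (26) with $q=0$.

Suppose next that $j>\sigma(\nu')$. The function $\psi_q(s)=s^{-q}\psi(s)$ is bounded, and on $\mathcal S$ we have
$$\psi(2^{-j}D_k)Z=2^{-qj}\psi_q(2^{-j}D_k)\,D_k^qZ=2^{-qj}\psi_q(2^{-j}D_k)\sum_{n=0}^q\binom qn(\operatorname{ad}^nZ)\,D_k^{q-n}.$$
Now $\|D_k^{q-n}\varphi_{h,\sigma(\mu')}(D_k)\|\lesssim2^{(q-n)h}$ and $\sigma(\mu')\le h$. So (26) gives
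$$\|P_\nu U_tP_\mu^*\|\lesssim2^{-q(j-h)}\,2^{-R|\nu'-\mu'|}.$$
Taking $q\ge R$ completes the induction. $\square$

*End of the proof of Proposition 6.* Put $W_\gamma(t)=\operatorname{Op}((i\partial)^\gamma E_t)$. We claim that
$$W_\gamma(t)\in\mathcal B_1(w^{-\gamma})\quad\text{polynomially, for every }\gamma.\tag{27}$$

Choose positive integers $n_1,\dots,n_N$ successively so that $n\cdot(\alpha+\beta)\le n_k$ whenever $c^k_{\alpha\beta}\ne0$. In (7), the only term with $\alpha=0$ is $a\#(i\partial)^\gamma b$. All other terms have $n\cdot\beta<n\cdot\gamma$. For $\gamma\neq0$, (24) and Duhamel's formula give
$$W_\gamma(t)=i\sum_{\alpha\ne0,\ \beta}C^\gamma_{\alpha\beta}\int_0^tU_{t-s}\operatorname{Op}((i\partial)^\alpha a)\,W_\beta(s)\,ds .$$
Here $\operatorname{Op}(\partial^\alpha a)\in\mathcal B_1(w^{-\alpha})$ by Proposition 7, and $w^{-\alpha-\beta}\lesssim w^{-\gamma}$. So (27) follows from Proposition 9 by induction on $n\cdot\gamma$.

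Since $w^{-\gamma-\alpha}\lesssim w^{-\gamma}u^{-\alpha}$, Proposition 8 applies to $b=\partial^\gamma E_t$ with $M=w^{-\gamma}$. Hence for each $m$ there is $m'$ such that
$$\|E_t\|_{(m)}\lesssim(1+|t|)^{m'}\qquad\text{whenever }\|a\|_{(m')}\le1 .$$
For general $a\ne0$, apply this to $a/\|a\|_{(m')}$ with $t=\|a\|_{(m')}$. $\square$

## 6. Proof of Theorem 1

We return to the original coordinates and to an arbitrary admissible $w$.

**Step 1: symbols in $C_c^\infty(\Omega)$.** For $\varepsilon>0$ put
$$w^\varepsilon(\xi)=w(|\xi_1|+\varepsilon,\dots,|\xi_N|+\varepsilon).$$
Then $w^\varepsilon_k\ge\varepsilon$, and $w^\varepsilon$ satisfies (W1) and (W3). If $|\eta_l|\le s\,w_l^\varepsilon(\xi)$ with $s\geq1$, then $|\eta_l|+\varepsilon\le2s\,w_l^\varepsilon(\xi)$. So $w^\varepsilon$ satisfies (W2) with constant $2^AA$. Thus Propositions 5 and 6 hold for $w^\varepsilon$, uniformly in $\varepsilon$.

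By (2), $w_k\le Aw_k^\varepsilon$ everywhere. By (2) and continuity, $w_k^\varepsilon\le2Aw_k$ on any given compact subset of $\Omega$ once $\varepsilon$ is small.

Consequently, for $a,b\in C_c^\infty(\Omega)$, the estimates in (a) hold for $\operatorname{Op}(a)$ and $\operatorname{Op}(b)$, in the norms defined by $w$. For $H=\frac12(\operatorname{Op}(a)+\operatorname{Op}(a)^*)$, whose symbol is a Schwartz function, we also get
$$\|e^{iH}\|_{(m)}\le C(1+\|a\|_{(m')})^{m'}.\tag{28}$$
The constants do not depend on the supports of $a$ and $b$.

**Step 2: limits.** Suppose that $X_j\in\mathcal A(w)$ are bounded operators converging weakly on $L^2$ to $X$, and that $\sup_j\|X_j\|_{(m)}\le C_m<\infty$ for every $m$. Then $X\in\mathcal A(w)$ and $\|X\|_{(m)}\le C_m$.

Indeed, by the Arzelà–Ascoli theorem, a subsequence of the symbols converges in $C^\infty(\Omega)$ to a function $b$ with $\|b\|_{(m)}\le C_m$. The convergence is bounded and holds almost everywhere, so it also holds in $\mathcal S'$. Hence $X=\operatorname{Op}(b)$.

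**Step 3: proof of (a).** Let $T=\operatorname{Op}(a)\in\mathcal A(w)$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
$$a_j=a\prod_k\chi(j^{-1}\log w_k).$$
By (W1) and the continuity of $w$, the support of $a_j$ is a compact subset of $\Omega$. By (W4), $a_j$ is smooth and $\|a_j\|_{(m)}\le C_m\|a\|_{(m)}$. Also $a_j\to a$ in $\mathcal S'$.

Step 1 now gives the $L^p$ bound for $T$. It also shows that $\operatorname{Op}(a_j)\oplus\operatorname{Op}(a_j)^*$ converges weakly to $T\oplus T^*$.

A convex set of operators has the same weak and strong closures, and the strong topology is metrizable on bounded sets because $L^2$ is separable. After replacing the $a_j$ by finite convex combinations, we may therefore assume that
$$\operatorname{Op}(a_j)\to T\quad\text{and}\quad\operatorname{Op}(a_j)^*\to T^*\qquad\text{strongly}.$$
The new symbols still lie in $C_c^\infty(\Omega)$ and obey the same bounds. Products of bounded, strongly convergent sequences converge strongly. So Steps 1 and 2 prove (a).

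**Step 4: proof of (b).** If $T=T^*$, then $H_j=\frac12(\operatorname{Op}(a_j)+\operatorname{Op}(a_j)^*)$ is a bounded sequence converging strongly to $T$. Hence $e^{itH_j}\to e^{itT}$ strongly. Step 2 and (28), applied to $ta_j$, prove the estimate in (b).

Let $F$ be a smooth function on $\mathbb R$ which lies in $L^2$ together with all its derivatives. Then $\int|\widehat F(t)|\langle t\rangle^sdt<\infty$ for all $s$, and
$$F(T)=\frac1{2\pi}\int\widehat F(t)\,e^{itT}dt .$$
This operator is a norm limit of finite sums $\frac1{2\pi}\sum_Ie^{it_IT}\int_I\widehat F$, taken over disjoint short intervals $I$, where $t_I$ is the point of $\bar I$ nearest to $0$. By Step 2, $F(T)\in\mathcal A(w)$ and
$$\|F(T)\|_{(m)}\le C_F\,(1+\|T\|_{(m')})^{m'}.\tag{29}$$
A function that is smooth near the spectrum of $T$ agrees on the spectrum with such an $F$. This proves (b).

**Step 5: proof of (c).** Let $T\ne0$ have closed range. If $T$ is invertible, then $T^\dagger=T^{-1}$. The asserted inequality is invariant under scaling of $T$, so we may assume $\|T^\dagger\|=1$. Then $\|T\|\ge1$, and the spectrum of $T^*T$ lies in $\{0\}\cup[1,\infty)$.

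Fix a smooth function $F$ with $F(s)=0$ for $s\le1/2$ and $F(s)=1/s$ for $s\ge1$. Then
$$T^\dagger=F(T^*T)\,T^* .$$
By (a) and (29), $T^\dagger\in\mathcal A(w)$ and $\|T^\dagger\|_{(m)}\le C(1+\|T\|_{(m')})^{m'}$, after increasing $m'$. Since $1\le\|T\|\le C\|T\|_{(m')}$, this is the required estimate. The two projections are $I-T^\dagger T$ and $TT^\dagger$.

**Step 6: proof of (d).** We use Herz's theorem [H, Theorem C]. It states that on an amenable group, a bounded operator on $L^p$, $1<p<\infty$, that commutes with right translations restricts on $L^p\cap L^2$ to an operator bounded in the $L^2$ norm. Nilpotent groups are amenable.

If $T$ is invertible on $L^p$, its inverse commutes with right translations, so it defines a bounded operator $X$ on $L^2$. The identities $XT=TX=I$ extend by density from $L^p\cap L^2$ to $L^2$. By (c), $X\in\mathcal A(w)$.

Conversely, by (a), an inverse in $\mathcal A(w)$ is an inverse on every $L^p$, $1<p<\infty$. Applying both statements to $T-zI$, $z\in\mathbb C$, shows that the spectra agree. $\square$

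Corollary 2 follows from part (d) and the examples in §1.3.
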